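\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cP{\mathcal{P}}
\newcommand\RAU{R\mathcal{AU}}
\newcommand\IAU{I\mathcal{AU}}
\newcommand\inpr[2]{\langle #1,#2\rangle}

\begin{document}
\title[The type III criterion for generalized CCR flows]
{A short proof of the type III criterion for generalized CCR flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Izumi--Srinivasan criterion for the type of the product system of a divisible sum system. A unit defines a measure which, after symmetrization, is the law of a white noise, and the criterion then follows from the Feldman--Hájek theorem. The same argument excludes type II. We also reprove the main application of the criterion, that there are uncountably many mutually non-cocycle conjugate generalized CCR flows of type III, using permutations of tensor factors in place of type III factors.
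\end{abstract}

\maketitle

\section{Introduction}

An $E_0$-semigroup is a one-parameter semigroup of unital $*$-endomorphisms of $\B(H)$, continuous in the weak sense. Those of type I were classified by Arveson \cite{Arv}. The first example of type III is due to Powers \cite{Po}, and Tsirelson \cite{T0,T1} obtained uncountably many from Gaussian processes close to white noise. Bhat and Srinivasan \cite{BS} recast Tsirelson's construction in terms of sum systems, and proved that a divisible sum system never gives type II.

Izumi and Srinivasan \cite{IS} identified the corresponding $E_0$-semigroups, the generalized CCR flows. Their central result \cite[Theorem 4.9]{IS} decides the type for every divisible sum system of finite index. They applied it to a family $\alpha^\varphi$ built from the semigroups of \cite{I1}, and showed that this family contains uncountably many cocycle conjugacy classes of type III. Later Izumi \cite{I2} proved that divisibility is automatic and extended the criterion to infinite index.

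The hard half of the criterion is the necessity of the condition for type I. Its proof in \cite{IS} uses Arveson's classification to move the Weyl operators into the gauge group of an exponential product system. It then analyzes the resulting homomorphisms by means of a theorem of Shalom on cocycles, and ends with the converse of Shale's theorem. The dichotomy of \cite{BS} is needed in addition to conclude type III.

Our proof (Section \ref{criterion}) needs none of these tools. A single unit turns a real addit into a process with stationary independent increments. After symmetrization, its characteristic function does not change when we reverse the signs of some increments. If the signs alternate rapidly, absolute continuity with respect to a Gaussian measure forces this function to be Gaussian. The Feldman--Hájek theorem then gives the criterion and the dichotomy at once.

In Section \ref{examples} we determine the type of $\alpha^\varphi$, and in Section \ref{exchange} we separate uncountably many of these flows. For the latter purpose \cite{IS} computes the types of certain local von Neumann algebras. We neither use nor reprove that computation; we ask instead whether a sequence of permutations of tensor factors tends to the identity. The three theorems we arrive at are known, and only the proofs are offered as new. No result of \cite{IS} or \cite{I2} is assumed.

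Several ideas are borrowed. Tsirelson \cite[Section 10]{T0}, \cite[Section 10]{T1} excluded units in his examples by studying the measure defined by a unit and testing it on finely divided step functions. Alternating step functions also appear in \cite[Section 6]{IS}. What we add is that, for any divisible sum system, this test determines the symmetrized measure completely. The easy half of the criterion is proved essentially as in \cite{IS}, and the functions $\varphi_\beta$ come from there. The permutations in Section \ref{exchange} are many-interval versions of Liebscher's flips \cite{L}.

We close the introduction with the basic terminology, for which see \cite{Arv}. A \emph{product system} is a measurable family of Hilbert spaces $\{H_t\}_{t>0}$ with associative unitaries $U_{s,t}:H_s\otimes H_t\to H_{s+t}$. We write $\xi\eta=U_{s,t}(\xi\otimes\eta)$. An isomorphism is a family of unitaries respecting the products; by \cite{L}, its measurability may be ignored. A \emph{unit} is a non-zero measurable section with $u_su_t=u_{s+t}$. The system is of \emph{type I} if products of units are total in every $H_t$, and of \emph{type III} if it has no unit. The product system of an $E_0$-semigroup $\alpha$ consists of the spaces $\{V;\ \alpha_t(Z)V=VZ\text{ for all }Z\}$ under composition. It determines the type of $\alpha$ and is a complete invariant for cocycle conjugacy.

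\section{Preliminaries and notation}

All Hilbert spaces are separable. For real Hilbert spaces $G,G'$, let $\cS(G,G')$ be the set of bounded invertible $A:G\to G'$ such that $A^*A-1$ is Hilbert--Schmidt. This class is stable under products, inverses, adjoints, finite direct sums, and restriction to a closed subspace (as a map onto its image).

Let $\Gamma(G^\C)$ be the symmetric Fock space over the complexification of $G$, with vacuum $\Phi$ and Weyl operators $W(z)$, normalized by $\inpr{W(z)\Phi}{\Phi}=e^{-\|z\|^2/2}$. Sum systems are exponentiated by means of the following form of Shale's theorem \cite{Sh}, \cite[Section 2]{BS}.

\begin{theorem}\label{shale}
For $A\in\cS(G,G')$ there is a unique unitary $\Gamma(A):\Gamma(G^\C)\to\Gamma(G'^\C)$ with $\inpr{\Gamma(A)\Phi}{\Phi}>0$ and
$$\Gamma(A)W(g+ih)\Gamma(A)^*=W(Ag+i(A^*)^{-1}h),\qquad g,h\in G.$$
The map $\Gamma$ preserves products and takes direct sums to tensor products. If $\lambda_j$ are the eigenvalues of $|A|$, with multiplicity, then
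\begin{equation}\label{vacuum}
\inpr{\Gamma(A)\Phi}{\Phi}=\prod_j\Big(\frac{\lambda_j+\lambda_j^{-1}}{2}\Big)^{-1/2}.
\end{equation}
\end{theorem}

Fix an orthonormal basis $\{e_j\}$ of $G$. Let $\gamma$ be the product of standard Gaussian measures on $\Omega=\prod_j\R$, and put $\zeta(g)(\omega)=\sum_j\inpr{g}{e_j}\omega_j$. We use the usual identification of $\Gamma(G^\C)$ with $L^2(\Omega,\gamma)$ in which $\Phi=1$ and $W(g)$ is multiplication by $e^{i\zeta(g)}$ for $g\in G$. The functions $e^{i\zeta(g)}$, with $g$ in any dense subspace, are total in $L^2(\gamma)$ and hence in $L^1(\gamma)$. For a probability measure $\nu\ll\gamma$ we set
$$\hat\nu(g)=\int e^{i\zeta(g)}\,d\nu,$$
a continuous function of $g\in G$. We need one direction of the classical theorem of Feldman \cite{F} and Hájek \cite{H} on the equivalence of Gaussian processes.

\begin{theorem}\label{FH}
Let $\nu\ll\gamma$ be a probability measure, and let $X$ be a linear map from a real vector space onto a dense subspace of $G$. Suppose that $\hat\nu(Xf)=e^{-Q(f)/2}$ for a quadratic form $Q$, that is, $f\mapsto\zeta(Xf)$ is a centered Gaussian process under $\nu$ with variance $Q$. Then $Q(f)=\inpr{CXf}{Xf}$ for a positive invertible operator $C$ such that $C-1$ is Hilbert--Schmidt.
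\end{theorem}

\begin{definition}
A \emph{sum system} consists of closed subspaces $G_{s,t}$, $0\le s<t\le\infty$, of a real Hilbert space $G_{0,\infty}$, increasing with the interval $(s,t)$, and a $C_0$-semigroup $\{S_t\}$ on $G_{0,\infty}$. It is required that the maps $S_s:G_{0,t}\to G_{s,s+t}$ and the addition maps $G_{0,s}\oplus G_{s,s+t}\to G_{0,s+t}$ belong to $\cS$.
\end{definition}

Thus $B_{s,t}(g\oplus h)=g+S_sh$ defines an element of $\cS(G_{0,s}\oplus G_{0,t},G_{0,s+t})$. The associated product system is $H_t=\Gamma(G_{0,t}^\C)$, $U_{s,t}=\Gamma(B_{s,t})$. Taking $G_{s,t}=L^2((s,t),K)$ with the shift gives an exponential product system, which is of type I.

A weakly measurable family $x_t\in G_{0,t}$ is a \emph{real addit} if $x_{s+t}=B_{s,t}(x_s\oplus x_t)$. A weakly measurable family $y_t\in G_{0,t}$ is an \emph{imaginary addit} if $y_{s+t}=(B_{s,t}^*)^{-1}(y_s\oplus y_t)$. They form vector spaces $\RAU$ and $\IAU$. The function $t\mapsto\inpr{x_t}{y_t}$ is additive and measurable, so it equals $t\,b(x,y)$, where $b(x,y)=\inpr{x_1}{y_1}$.

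It is convenient to integrate step functions against addits. For a partition $\cP=\{0=t_0<\dots<t_m=t\}$ with lengths $l_j=t_j-t_{j-1}$, define
$$B_\cP:\bigoplus_jG_{0,l_j}\to G_{0,t},\qquad \bigoplus_jg_j\mapsto\sum_jS_{t_{j-1}}g_j.$$
This operator belongs to $\cS$, and $\Gamma(B_\cP)$ is the multiplication $\bigotimes_jH_{l_j}\to H_t$. If step functions $f$ and $g$ take the values $x^j\in\RAU$ and $y^j\in\IAU$ on $(t_{j-1},t_j)$, put
$$X_tf=B_\cP\Big(\bigoplus_jx^j_{l_j}\Big),\qquad
Y_tg=(B_\cP^*)^{-1}\Big(\bigoplus_jy^j_{l_j}\Big).$$
By the addit relations these vectors do not change when $\cP$ is refined, so $X_t$ and $Y_t$ are linear maps. Using a common partition we get the pairing formula of \cite{BS},
\begin{equation}\label{pairing}
\inpr{X_tf}{Y_tg}=\int_0^tb(f(s),g(s))\,ds.
\end{equation}
The vectors $X_t(1_{(p,q)}x)$ and $Y_t(1_{(p,q)}y)$ are denoted by $x_{p,q}$ and ${}^ty'_{p,q}$ in \cite{IS}.

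The sum system is \emph{divisible} if $X_t$ and $Y_t$ have dense range in $G_{0,t}$ for all $t$. In that case (\ref{pairing}) shows that $b$ is non-degenerate and that $X_t$ is injective. The \emph{index} is $\dim\RAU=\dim\IAU\in\{0,1,\dots,\infty\}$. A linear map $J:\RAU\to\IAU$ gives densely defined operators $J_{t,0}$ on $G_{0,t}$ by
$$J_{t,0}X_tf=Y_t(Jf).$$

\section{Type III criterion}\label{criterion}

We start with the standard mixing computation for a Gaussian measure. The sequence in it need not be bounded.

\begin{lemma}\label{mixing}
Let $\nu\ll\gamma$ be a probability measure. Let $z_n\in G$ satisfy $\inpr{z_n}{g}\to0$ for all $g$ in a dense subspace $D$. Then $\hat\nu(z_n)-e^{-\|z_n\|^2/2}\to0$.
\end{lemma}

\begin{proof}
The functionals $L_n(\rho)=\int(e^{i\zeta(z_n)}-e^{-\|z_n\|^2/2})\rho\,d\gamma$ on $L^1(\gamma)$ have norm at most $2$. For $g\in D$,
$$L_n(e^{i\zeta(g)})=e^{-(\|z_n\|^2+\|g\|^2)/2}\big(e^{-\inpr{z_n}{g}}-1\big)\to0.$$
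Hence $L_n(\rho)\to0$ for every $\rho\in L^1(\gamma)$. Take $\rho=d\nu/d\gamma$.
\end{proof}

Let $r_n$ be the function on $(0,1)$ equal to $1$ and $-1$ alternately on $2n$ intervals of equal length. Note that $r_n\to0$ weakly in $L^2(0,1)$.

Fix a sum system and a subspace $K\subset\RAU$. We call an inner product on $K$ \emph{white} if $X_1$, restricted to $K$-valued step functions, extends to an element of $\cS(L^2((0,1),\overline K),G_{0,1})$. Here $\overline K$ is the completion of $K$.

\begin{prop}\label{key}
Assume that
\begin{itemize}
\item[(a)] $X_1$ maps the $K$-valued step functions onto a dense subspace of $G_{0,1}$;
\item[(b)] $\inpr{X_1(r_nx)}{g}\to0$ for all $x\in K$ and all $g$ in a dense subspace of $G_{0,1}$.
\end{itemize}
If the product system has a unit, then $q(x)=\lim_n\|X_1(r_nx)\|^2$ exists for $x\in K$, and $q$ is the quadratic form of a white inner product.
\end{prop}

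\begin{proof}
Let $u$ be a unit, normalized so that $\|u_t\|=1$. For $x\in K$ put
$$\chi_t(x)=|\inpr{W(x_t/\sqrt2)u_t}{u_t}|^2\in[0,1].$$
Then $\chi_t(-x)=\chi_t(x)$. Since $U_{s,t}$ carries $W(x_s/\sqrt2)\otimes W(x_t/\sqrt2)$ to $W(x_{s+t}/\sqrt2)$, we have $\chi_{s+t}=\chi_s\chi_t$. So $\chi_t(x)$ is monotone in $t$, and $\chi_t(x)=\chi_1(x)^t$.

Realize $H_1$ as $L^2(\Omega,\gamma)$ and set $\mu=|u_1|^2\gamma$. Let $\nu$ be the image of $\mu\times\mu$ under $(\omega,\omega')\mapsto(\omega-\omega')/\sqrt2$. This map sends $\gamma\times\gamma$ to $\gamma$, so $\nu\ll\gamma$. Moreover
$$\hat\nu(g)=|\hat\mu(g/\sqrt2)|^2=|\inpr{W(g/\sqrt2)u_1}{u_1}|^2.$$
Let $f$ be a step function with values $x^j\in K$ on consecutive intervals of lengths $l_j$. Factorizing $u_1=u_{l_1}\cdots u_{l_m}$, we obtain
\begin{equation}\label{factor}
\hat\nu(X_1f)=\prod_j\chi_1(x^j)^{l_j}.
\end{equation}

Fix $x\in K$ and put $z_n=X_1(r_nx)$. As $\chi_1$ is even, (\ref{factor}) gives $\hat\nu(\lambda z_n)=\chi_1(\lambda x)=\hat\nu(\lambda x_1)$ for all $n$ and all $\lambda\in\R$. By (b) and Lemma \ref{mixing},
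$$\lim_ne^{-\lambda^2\|z_n\|^2/2}=\hat\nu(\lambda x_1).$$
The right side is positive for small $\lambda>0$, by continuity. Hence $q(x)=\lim_n\|z_n\|^2$ exists and is finite, and $\lambda=1$ gives $\chi_1(x)=e^{-q(x)/2}$. Being a pointwise limit of quadratic forms, $q$ is a quadratic form. Now (\ref{factor}) reads
$$\hat\nu(X_1f)=\exp\Big(-\frac12\int_0^1q(f(s))\,ds\Big).$$

By (a) and Theorem \ref{FH}, $\int_0^1q(f(s))\,ds=\|C^{1/2}X_1f\|^2$ with $C^{1/2}\in\cS$. If $q(x)=0$, then $x_t=X_1(1_{(0,t)}x)=0$ for $t\le1$, and so $x=0$. Thus $q$ comes from an inner product. The map $C^{1/2}X_1$ extends to a unitary from $L^2((0,1),\overline K)$ onto $G_{0,1}$, so this inner product is white.
\end{proof}

\begin{lemma}\label{white}
If $K$ has a white inner product, then $X_t$ extends to an element of $\cS(L^2((0,t),\overline K),G_{0,t})$ for every $t>0$, and the product system is of type I.
\end{lemma}

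\begin{proof}
Identify functions on $(0,s+t)$ with pairs of functions on $(0,s)$ and $(0,t)$. Then $X_{s+t}=B_{s,t}(X_s\oplus X_t)$, so $X_{s+t}$ has an extension in $\cS$ if and only if $X_s$ and $X_t$ do. Starting from $t=1$ we reach every $t<1$, and then every $t$. Applying $\Gamma$ gives $\Gamma(X_{s+t})=U_{s,t}(\Gamma(X_s)\otimes\Gamma(X_t))$. Thus $\{\Gamma(X_t)\}$ is an isomorphism from an exponential product system onto ours.
\end{proof}

The equivalence of (i), (ii) and (iii) below is \cite[Theorem 4.9]{IS}, and that of (i) and (iv) is the dichotomy of \cite{BS}.

\begin{theorem}\label{main}
For a divisible sum system of finite index the following are equivalent.
\begin{itemize}
\item[(i)] The product system is of type I.
\item[(ii)] There is a linear isomorphism $J:\RAU\to\IAU$ such that $b(\cdot,J\cdot)$ is an inner product and, for every $t>0$, $J_{t,0}$ extends to some $J_t\in\cS(G_{0,t},G_{0,t})$.
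\item[(iii)] The same as {\rm(ii)}, with the extension required only for $t=1$.
\item[(iv)] The product system has a unit.
\item[(v)] $\RAU$ has a white inner product.
\end{itemize}
In particular, the product system is of type III exactly when {\rm(iii)} fails. Conditions {\rm(i)}, {\rm(iv)} and {\rm(v)} are equivalent for infinite index too.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iv) is trivial, and (v)$\Rightarrow$(i) is Lemma \ref{white}. For (iv)$\Rightarrow$(v) apply Proposition \ref{key} to $K=\RAU$. Condition (a) is part of divisibility. Condition (b) holds on the dense range of $Y_1$, since
$$\inpr{X_1(r_nx)}{Y_1g}=\int_0^1r_n(s)\,b(x,g(s))\,ds\to0.$$

Now let the index be finite. As $b$ is non-degenerate, every inner product on $\RAU$ equals $b(\cdot,J\cdot)$ for a unique isomorphism $J$. For such a pair, (\ref{pairing}) says
\begin{equation}\label{J}
\inpr{X_tf}{J_{t,0}X_tf'}=\inpr{f}{f'}_{L^2((0,t),\RAU)}.
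\end{equation}
If (v) holds, then $X_t\in\cS$ for all $t$ by Lemma \ref{white}. By (\ref{J}), $J_{t,0}$ is a restriction of $(X_tX_t^*)^{-1}\in\cS$, which gives (ii). Clearly (ii) implies (iii). If (iii) holds, then (\ref{J}) shows that $J_1$ is positive and that $J_1^{1/2}X_1$ extends to a unitary. Since $J_1-1=(J_1^2-1)(J_1+1)^{-1}$ is Hilbert--Schmidt, we have $J_1^{1/2}\in\cS$, and (v) follows.
\end{proof}

\section{Examples}\label{examples}

From now on all $L^2$ spaces of test functions are real, and functions are extended by zero to $\R$. Let $\{S_t\}$ be the shift of $L^2(0,\infty)$. Fix a real function
$$\varphi\in L^1_{\mathrm{loc}}[0,\infty)\cap L^2((0,\infty),(1\wedge x)\,dx),$$
and let $\psi\in L^1_{\mathrm{loc}}[0,\infty)$ be the solution of $\psi=\varphi+\varphi*\psi$.

We recall the definition of $\alpha^\varphi$. For $h\in L^2(0,\infty)$ and $s>0$ put $a(s)=\int_0^\infty\varphi(s+y)h(y)\,dy$ and $v=a+\psi*a$, so that $v=a+\varphi*v$. Set
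$$(T_th)(x)=\begin{cases}v(t-x),&x<t,\\ h(x-t),&x>t.\end{cases}$$
By \cite[Sections 2 and 5]{I1}, $\{T_t\}$ is a $C_0$-semigroup, $T_t^*S_t=1$, $T_t-S_t$ is Hilbert--Schmidt, and
$$\alpha^\varphi_t(W(g+ih))=W(S_tg+iT_th)$$
defines an $E_0$-semigroup. This is the generalized CCR flow of \cite{IS} for $M=1-\mathcal L[\varphi]$.

Write $\varphi=\varphi_0+\varphi_1$ with $\varphi_0=1_{(0,\delta)}\varphi$ and $0<\delta\le1/2$. Then $\varphi_1\in L^2$, and $\|\varphi_0\|_1\to0$ as $\delta\to0$. As maps from $L^2(0,t)$ to $L^2(0,\infty)$, convolution by $\varphi_1$ is Hilbert--Schmidt, and convolution by $\varphi_0$ has norm at most $\|\varphi_0\|_1$. Hence convolution by $\varphi$ is compact.

Let $Rf=f-\varphi*f$. On $L^2(0,t)$ the operator $f\mapsto1_{(0,t)}Rf$ is invertible, with inverse $f\mapsto1_{(0,t)}(f+\psi*f)$. Therefore $G_{s,t}=RL^2(s,t)$ is closed for finite $t$, and $R$ restricts to an invertible operator $R_t:L^2(0,t)\to G_{0,t}$. Let $G_{s,\infty}$ be the closure of $\bigcup_tG_{s,t}$. The next lemma is a special case of the correspondence in \cite[Section 3]{IS}; we verify it directly.

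\begin{lemma}\label{model}
The spaces $G_{s,t}$ and the shift form a sum system, whose product system is that of $\alpha^\varphi$.
\end{lemma}

\begin{proof}
The invertibility just noted shows that
$$B_t:G_{0,t}\oplus L^2(0,\infty)\to L^2(0,\infty),\qquad g\oplus h\mapsto g+S_th,$$
is bijective. For $w=T_th$, the equation $v=a+\varphi*v$ says that $w(x)=\int_0^\infty\varphi(y)w(x+y)\,dy$ for almost all $x<t$. This means $T_th\perp G_{0,t}$.

It follows that $\inpr{g}{S_th}=\inpr{g}{(S_t-T_t)h}$ for $g\in G_{0,t}$, so $B_t\in\cS$. Since $R$ commutes with the shift, restricting these operators gives the axioms of a sum system.

It also follows that $B_t^*T_th=0\oplus h$. By Theorem \ref{shale},
$$\alpha^\varphi_t(Z)=\Gamma(B_t)(1\otimes Z)\Gamma(B_t)^*$$
for Weyl operators $Z$, and hence for all $Z$. So the intertwiners of $\alpha^\varphi_t$ are the maps $\eta\mapsto\Gamma(B_t)(\xi\otimes\eta)$ with $\xi\in\Gamma(G_{0,t}^\C)$. They compose according to $\Gamma(B_{s,t})$, because $B_s(1\oplus B_t)=B_{s+t}(B_{s,t}\oplus1)$.
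\end{proof}

We write $\tilde\varphi(s)=\varphi(-s)$. If $\varphi\in L^1$, expanding $\|f-\varphi*f\|^2$ shows that
\begin{equation}\label{kernel}
1-R_1^*R_1\ \text{ has kernel }\ \kappa(x-y),\qquad \kappa=\varphi+\tilde\varphi-\varphi*\tilde\varphi.
\end{equation}

\begin{theorem}[{\cite[Theorem 7.5]{IS}}]\label{type}
The flow $\alpha^\varphi$ is of type I if $\varphi\in L^2(0,\infty)$, and of type III otherwise.
\end{theorem}

\begin{proof}
Let $K$ be spanned by the real addit $x_t=R1_{(0,t)}$, so that $X_1(fx)=R_1f$ for scalar step functions $f$. If $\varphi\in L^2$, then $R_1\in\cS$, and Lemma \ref{white} gives type I.

Conversely, suppose that there is a unit. Since convolution by $\varphi$ is compact, $R_1r_n\to0$ weakly and $\|R_1r_n\|\to1$. So Proposition \ref{key} applies with $q(x)=1$, and $1-R_1^*R_1$ is Hilbert--Schmidt. This property persists when $\varphi$ is replaced by $\varphi_0$, which changes $R_1$ by a Hilbert--Schmidt operator. Choose $\delta$ with $\|\varphi_0\|_1<1$, and let $\kappa_0$ be the function (\ref{kernel}) for $\varphi_0$. Then $\int(1-|s|)\kappa_0(s)^2\,ds<\infty$ and $\kappa_0$ is supported in $[-1/2,1/2]$, so $\kappa_0\in L^2$. On $(0,\infty)$ we have
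$$\varphi_0=\kappa_0+N\varphi_0,\qquad (Nh)(s)=\int_0^\infty\varphi_0(y)h(s+y)\,dy.$$
The operator $N$ has norm less than $1$ on both $L^1(0,\infty)$ and $L^2(0,\infty)$. Hence $\varphi_0=\sum_{k\ge0}N^k\kappa_0$, and the series converges in both spaces. Thus $\varphi\in L^2$.
\end{proof}

\section{Interval exchanges and type III $E_0$-semigroups}\label{exchange}

For $2n\varepsilon<1$, let $\cP$ be the partition of $(0,1)$ into $2n$ intervals of length $\varepsilon$ followed by $(2n\varepsilon,1)$. In any product system, define a unitary $\tau_{n,\varepsilon}$ of $H_1$ by
$$\xi_1\xi_2\cdots\xi_{2n-1}\xi_{2n}\eta\mapsto\xi_2\xi_1\cdots\xi_{2n}\xi_{2n-1}\eta,
\qquad \xi_j\in H_\varepsilon,\ \eta\in H_{1-2n\varepsilon}.$$
Isomorphisms intertwine these unitaries. So, for a given sequence $\varepsilon_n$, the property that $\tau_{n,\varepsilon_n}\to1$ strongly is a cocycle conjugacy invariant.

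Let $\pi$ be the corresponding involution of $(0,1)$. It exchanges the $(2j-1)$-th and $2j$-th short intervals by translation and fixes $(2n\varepsilon,1)$. For $\varphi$ as in Section \ref{examples} and integrable, put
$$\Delta(n,\varepsilon)=\int_0^1\!\!\int_0^1|\kappa(\pi x-\pi y)-\kappa(x-y)|^2\,dx\,dy.$$

\begin{lemma}\label{strong}
Suppose $n\varepsilon_n\to0$. In the product system of $\alpha^\varphi$, we have $\tau_{n,\varepsilon_n}\to1$ strongly if and only if $\Delta(n,\varepsilon_n)\to0$.
\end{lemma}

\begin{proof}
Write $\tau_n=\tau_{n,\varepsilon_n}$, and let $\pi_n$ be the unitary $f\mapsto f\circ\pi$ of $L^2(0,1)$ for $(n,\varepsilon_n)$. Then $\tau_n=\Gamma(A_n)$, where $A_n$ is the conjugate by $B_\cP$ of a permutation of the summands. Since $R$ commutes with the shift, $A_n=R_1\pi_nR_1^{-1}$, and so
$$A_n^*A_n-1=(R_1^*)^{-1}\big(\pi_nR_1^*R_1\pi_n-R_1^*R_1\big)R_1^{-1}.$$
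By (\ref{kernel}), $\|A_n^*A_n-1\|_{\mathrm{HS}}^2$ is comparable to $\Delta(n,\varepsilon_n)$, uniformly in $n$. The eigenvalues of all the $|A_n|$ lie in one compact subset of $(0,\infty)$, on which $\log\frac{\lambda+\lambda^{-1}}2$ is comparable to $(\lambda^2-1)^2$. Hence (\ref{vacuum}) shows that $\tau_n\Phi\to\Phi$ if and only if $\Delta(n,\varepsilon_n)\to0$.

Finally, $A_n\to1$ strongly because $n\varepsilon_n\to0$. So $\tau_n\Phi\to\Phi$ implies
$$\tau_nW(g)\Phi=W(A_ng)\tau_n\Phi\to W(g)\Phi,\qquad g\in G_{0,1},$$
and these vectors are total.
\end{proof}

For $0<\beta\le1/2$ let $\varphi_\beta(s)=s^{\beta-1}e^{-s}$. It is integrable, satisfies the assumptions of Section \ref{examples}, and is not in $L^2$.

\begin{lemma}\label{estimate}
Let $\varphi=\varphi_\beta$ and $0<\theta<2\beta$. There are constants $c_1,c_2>0$ such that, for all small $\varepsilon$ and all $n<1/(2\varepsilon)$,
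$$c_1n\varepsilon^{2\beta}\le\Delta(n,\varepsilon)\le c_2n\varepsilon^\theta.$$
\end{lemma}

\begin{proof}
The function $\kappa$ is even, and for $s>0$
$$\kappa(s)=\varphi(s)\Big(1-\int_0^\infty\varphi(y)\frac{\varphi(s+y)}{\varphi(s)}\,dy\Big).$$
The quotient lies in $[0,1]$ and tends to $0$ as $s\to0$. So $s^{1-\beta}\kappa(s)$ is bounded and tends to $1$ as $s\to0$.

The integrand of $\Delta$ vanishes outside the set $E$ of pairs lying in different intervals of $\cP$, and $\pi\times\pi$ preserves $E$. If $(x,x+s)\in E$ with $s>0$, then $x$ lies in a short interval, within $s$ of its right end. Since $s\wedge\varepsilon\le s^{1-\theta}\varepsilon^\theta$,
\begin{align*}
\Delta(n,\varepsilon)\le4\iint_E\kappa(x-y)^2\,dx\,dy
&\le16n\int_0^1\kappa(s)^2(s\wedge\varepsilon)\,ds\\
&\le16n\varepsilon^\theta\int_0^1\kappa(s)^2s^{1-\theta}\,ds.
\end{align*}
The last integral is finite because $\theta<2\beta$.

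For the lower bound, keep only those $x$ in the left and $y$ in the right interval of an exchanged pair with $s=y-x<\varepsilon$. Then $\pi x-\pi y=2\varepsilon-s$, and so
\begin{align*}
\Delta(n,\varepsilon)&\ge n\int_0^\varepsilon s\,|\kappa(s)-\kappa(2\varepsilon-s)|^2\,ds\\
&=n\varepsilon^{2\beta}\int_0^1r\,\big|\varepsilon^{1-\beta}\kappa(\varepsilon r)-\varepsilon^{1-\beta}\kappa(\varepsilon(2-r))\big|^2\,dr.
\end{align*}
By Fatou's lemma, the lower limit of the last integral as $\varepsilon\to0$ is at least $\int_0^1r\,(r^{\beta-1}-(2-r)^{\beta-1})^2\,dr>0$.
\end{proof}

\begin{theorem}[{\cite[Section 8]{IS}}]
The flows $\alpha^{\varphi_\beta}$, $0<\beta\le1/2$, are of type III and mutually non-cocycle conjugate. In particular, the family $\{\alpha^\varphi\}$ contains uncountably many cocycle conjugacy classes of type III.
\end{theorem}

\begin{proof}
They are of type III by Theorem \ref{type}. Let $\beta<\beta'\le1/2$ and put $\varepsilon_n=n^{-1/(2\beta)}$, so that $n\varepsilon_n\to0$ and $n\varepsilon_n^{2\beta}=1$. By Lemma \ref{estimate}, $\Delta(n,\varepsilon_n)$ stays away from $0$ for $\varphi_\beta$. It tends to $0$ for $\varphi_{\beta'}$, as we see by taking $2\beta<\theta<2\beta'$. By Lemma \ref{strong}, $\tau_{n,\varepsilon_n}\to1$ strongly for $\alpha^{\varphi_{\beta'}}$ but not for $\alpha^{\varphi_\beta}$.
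\end{proof}

\end{document}
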